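\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
\newcommand\gl{\lambda}
\newcommand\glx{\lambda^*}
\newcommand\kk{\kappa}
\newcommand\go{\omega}
\newcommand\eps{\varepsilon}
\newcommand\hgl{\widehat\lambda}
\newcommand\hkk{\widehat\kappa}
\newcommand\cN{\mathcal N}
\newcommand\cX{\mathcal X}
\newcommand\hcX{\widehat{\mathcal X}}
\newcommand\bX{\mathbf X}
\newcommand\bxi{\boldsymbol\xi}
\newcommand\sQm{\mathsf Q^-}

\title[A pathwise proof for triangular P\'olya urns]
{A pathwise proof of almost sure convergence for triangular P\'olya urns}
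\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Janson's strong limit theorem for triangular
P\'olya urns: the amount of each colour after $n$ draws, divided by an explicit
factor $n^\alpha\log^\gamma n$, converges a.s.\ to a finite and strictly
positive limit.

After a random time change, each colour obeys a scalar linear differential
equation whose coefficient is a constant plus an integrable error. An
integrating factor then gives convergence and positivity together. No
martingales are used.

The proof needs only finite means and an $L\log L$ condition on the diagonal
replacements, which answers a question of Janson. It also extends to urns with
subtractions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Consider an urn with balls in the colours $1,\dots,q$, and let
$\bX_n=(X_{ni})_{i=1}^q\in[0,\infty)^q$ record the amount of each colour after
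$n$ draws. (The amounts need not be integers.) To each colour $i$ belong an
\emph{activity} $a_i\ge0$ and a random \emph{replacement vector}
$\bxi_i=(\xi_{ij})_{j=1}^q$. Given the past, draw number $n+1$ yields colour
$i$ with probability
\begin{equation}\label{urn}
  \frac{a_iX_{ni}}{\sum_j a_jX_{nj}},
\end{equation}
and $\bX_{n+1}$ is then $\bX_n$ plus a fresh, independent copy of $\bxi_i$.
This P\'olya urn is \emph{triangular} if the colours can be numbered so that
$\xi_{ij}=0$ a.s.\ whenever $i>j$.

Strong laws for such urns were first found in special cases.
Athreya \cite{Athreya} treated diagonal urns.
Gouet \cite{Gouet89,Gouet93} treated balanced urns with two colours and
deterministic replacements, and Bose, Dasgupta and Maulik \cite{BDM} allowed
any number of colours in that setting.
Aguech \cite{Aguech} considered two colours with random replacements.
The general theorem is due to Janson \cite[Theorem 1.8]{J}, and as far as we
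know his is the only earlier proof of it.
Two related results use an $L\log L$ condition.
Kesten and Stigum \cite{KS} studied the growth of decomposable Galton--Watson
processes, and Zhang \cite{Zhang} proved convergence of $\bX_n/n$ for reducible
urns whose mean matrix has a strictly positive leading right eigenvector.

Our purpose is to give a simpler proof of Janson's theorem, in the following
form. The conditions are listed in Section~\ref{SSA}, and the exponents, which
are those of \cite{J}, are defined in Section~\ref{SSexp}.

\begin{theorem}\label{T1}
Suppose that the urn satisfies \textup{(A0)--(A3)}, \textup{(A4$'$)} and
\textup{(A5)}. For each colour $i$ there is a random variable $\hcX_i$, a.s.\
in $(0,\infty)$, such that the following holds as $n\to\infty$.
\begin{enumerate}
\item[\textup{(i)}] If $\hgl>0$, then
\begin{equation}\label{t1a}
  \frac{X_{ni}}{n^{\glx_i/\hgl}\log^{\gamma_i}n}\asto\hcX_i.
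\end{equation}
\item[\textup{(ii)}] If $\hgl=0$, then
\begin{equation}\label{t1b}
  \frac{X_{ni}}{n^{\kk_i/\hkk_0}}\asto\hcX_i.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (A4$'$) asks for finite means and
$\E\xi_{ii}\log^+\xi_{ii}<\infty$. In \cite{J}, the theorem is proved with
second moments, and an appendix reduces this to moments of some order $p>1$.
Whether $L\log L$ suffices is left open in \cite[Remark 2.1]{J}.
Theorem~\ref{T1} shows that it does, and that it is needed on the diagonal
only. There it cannot simply be dropped \cite[Example 14.16]{J}.
\end{remark}

We share with \cite{J} the overall plan: embed the urn in continuous time
following Athreya and Karlin \cite{AK68}, use induction on the colour, and
return to discrete time by counting the draws. The difference lies in the
induction step, which is the long part of the proof in \cite{J}. There a colour
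is split into subcolours, each subcolour fed by another colour is decomposed
into three martingales and a drift, bounds on maximal functions are carried
through the induction, and positivity requires its own argument.

We use instead the integral $U_i(t)=\int_0^tX_i(s)\dd s$ of the amount of
colour $i$. It satisfies
\[
  U_i'(t)=\bigl(\gl_i+\eps_i(t)\bigr)U_i(t)+g_i(t),
\]
where $g_i\ge0$ collects the initial balls and the input from earlier colours,
and $\eps_i$ is the error in the law of large numbers for a compound Poisson
process. The substitution $u=U_i(t)$ shows that $\eps_i$ is integrable. We then
solve the equation, one sample path at a time.

\begin{remark}
The individual tools are known. The time change goes back to
Lamperti \cite{Lamperti}; see Ethier and Kurtz \cite[Chapter 6]{EK} for
multiparameter time changes and Chaumont \cite{Chaumont} for multitype
branching processes. Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU}
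represent branching processes with immigration by a random differential
equation of the form \eqref{ode} below. For a single colour, our substitution
is close to the analysis of split times in \cite{AK67}. Removing an integrable
perturbation is the scalar case of Levinson's method \cite{Levinson}, and
series analogous to the integral in Lemma~\ref{LP} are studied by Li, Qi and
Rosalsky \cite{LQR}. We prove what we need, and rely on none of these results.
\end{remark}

\subsection{Contents}
Section~\ref{Snot} fixes the notation and constructs the continuous-time urn.
Section~\ref{S1} contains the two lemmas on which the proof rests.
They give the limit theorem in continuous time in Section~\ref{STC}, and
Theorem~\ref{T1} follows in Section~\ref{Spf}.
Section~\ref{S-} is a complement on urns with subtractions.
We do not treat the results of \cite{J} on moments or on the distributions of
the limits.

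\section{Notation and preliminaries}\label{Snot}

\subsection{Assumptions}\label{SSA}
Write $x_i:=X_{0i}$. Through Section~\ref{Spf} we assume the following, with
labels matching those of \cite{J}.
\begin{enumerate}
\item[(A0)] $\xi_{ij}=0$ a.s.\ for $i>j$.
\item[(A1)] The $x_i\ge0$ are non-random, and $\sum_i a_ix_i>0$.
\item[(A2)] $\bxi_i=0$ whenever $a_i=0$.
\item[(A3)] If $x_i=0$, then $\P(\xi_{ji}>0)>0$ for some $j\ne i$.
\item[(A4$'$)] $\E|\xi_{ij}|<\infty$ and
  $\E|\xi_{ii}|\log^+|\xi_{ii}|<\infty$ for all $i,j$.
\item[(A5)] All $\xi_{ij}\ge0$ a.s.
\end{enumerate}
Only (A4$'$) differs from \cite{J}, where the stronger condition (A4),
$\E\xi_{ij}^2<\infty$, is used.

\subsection{The exponents}\label{SSexp}
Let $r_{ij}:=\E\xi_{ij}$, and call $\gl_i:=a_ir_{ii}$ the \emph{rate} of
colour $i$. Write $j\to i$ if $j\ne i$ and $r_{ji}>0$; this forces $j<i$ and
$a_j>0$. A colour $i$ is \emph{minimal} if there is no $j\to i$, and then
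$x_i>0$ by (A3). A \emph{path} is a sequence $i_1\to\dots\to i_m$ with $m\ge1$.

Let $\glx_i$ be the largest rate found on any path ending at $i$, and let
$\kk_i+1$ be the largest number of colours of rate $\glx_i$ on one such path.
We order pairs lexicographically and put
\begin{equation}
  \go_i:=(\glx_i,\kk_i),\qquad (\hgl,\hkk):=\max_i\go_i.
\end{equation}
Further, let
\begin{align}
  \gamma_i&:=\kk_i-\hkk\glx_i/\hgl &&\text{if }\hgl>0,\\
  \hkk_0&:=1+\max\{\kk_i:a_i>0\} &&\text{if }\hgl=0.
\end{align}

The pairs $\go_i$ obey a simple recursion. For real $\gl$, define
\begin{equation}\label{J}
  J_\gl(\mu,k):=
  \begin{cases}
    (\gl,0), & \mu<\gl,\\
    (\mu,k+1), & \mu=\gl,\\
    (\mu,k), & \mu>\gl.
  \end{cases}
\end{equation}
This map is weakly increasing, and $J_\gl(\go)\ge\go$. Give a path the weight
$(\mu,k)$ if its largest rate is $\mu$ and occurs $k+1$ times. Then $\go_i$ is
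the largest weight of a path ending at $i$, and appending $i$ to a path applies
$J_{\gl_i}$ to its weight. Hence
\begin{equation}\label{rec}
  \go_i=J_{\gl_i}(\go_i^-),\qquad\text{where }
  \go_i^-:=\max_{j\to i}\go_j,
\end{equation}
with $\go_i^-:=(-\infty,0)$ for minimal $i$.

\subsection{Orders of growth}
Say that a function $f$ has \emph{order} $(\mu,k)$, where $\mu$ is real and
$k\ge0$ is an integer, if $f(t)\sim ct^ke^{\mu t}$ as $t\to\infty$ for some
$c\in(0,\infty)$. We use two elementary rules.
\begin{enumerate}
\item[(O1)] If $f_1,\dots,f_m$ have orders, then $f_1+\dots+f_m$ has the
  largest of these orders.
\item[(O2)] If $f\ge0$ is locally integrable and has order $\go$, and $b\ge0$,
  then $b+\int_{t_0}^tf(s)\dd s$ has order $J_0(\go)$.
\end{enumerate}
For (O2), let $\go=(\mu,k)$. If $\mu<0$, the integral has a finite positive
limit. Otherwise it is asymptotic to $ct^{k+1}/(k+1)$ for $\mu=0$, and to
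$ct^ke^{\mu t}/\mu$ for $\mu>0$.

A \emph{step function} is right-continuous and piecewise constant, with
finitely many jumps in each bounded interval. All functions that we
differentiate are continuous and piecewise $C^1$, and identities for their
derivatives are understood to hold away from the break points.

\subsection{The urn in continuous time}
Independently for each colour $j$, take a Poisson process $\Pi_j(u)$, $u\ge0$,
of intensity $a_j$, and mark its points by independent copies
$\bxi_j^{(1)},\bxi_j^{(2)},\dots$ of $\bxi_j$. Put
\[
  S_{ji}(u):=\sum_{k=1}^{\Pi_j(u)}\xi_{ji}^{(k)}.
\]
By the strong law of large numbers, as $u\to\infty$,
\begin{equation}\label{lln}
  \Pi_j(u)/u\asto a_j,\qquad S_{ji}(u)/u\asto a_jr_{ji}.
\end{equation}

\begin{lemma}\label{LT}
The urn can be realized as $\bX_n=\bX(T_n)$, where
$0=T_0<T_1<\dots\to\infty$ a.s.\ and $\bX(t)=(X_i(t))_{i=1}^q$ is constant on
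each $[T_n,T_{n+1})$, in such a way that, with
$U_j(t):=\int_0^tX_j(s)\dd s$,
\begin{align}
  X_i(t)&=x_i+\sum_{j\le i}S_{ji}\bigl(U_j(t)\bigr),\label{tc}\\
  N(t)&:=\#\{n\ge1:T_n\le t\}=\sum_j\Pi_j\bigl(U_j(t)\bigr).\label{N}
\end{align}
\end{lemma}

\begin{proof}
Start with $\bX(0)=\bX_0$, and let $U_j$ be a clock that runs at speed $X_j$.
Whenever $U_j$ reaches a new point of $\Pi_j$, we say that colour $j$ is drawn,
and add the mark of that point to $\bX$. Let $T_n$ be the time of the $n$th
draw. Then \eqref{tc} and \eqref{N} hold up to each $T_n$ by construction.

Let $R_j$ be the distance from $U_j(T_n)$ to the next point of $\Pi_j$. We
claim that, given the history up to $T_n$, the $R_j$ are independent and
exponential with rates $a_j$. (Rate $0$ means the value $\infty$.) This is
clear for $n=0$. If it holds for $n$, then the waiting times $R_j/X_j(T_n)$ are
conditionally independent and exponential with rates $a_jX_j(T_n)$, whose sum
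is positive. So the smallest is finite and unique, and it belongs to colour $i$
with the probability \eqref{urn}. The mark that is added is a fresh copy of
$\bxi_i$. Colour $i$ then starts on a new gap of $\Pi_i$, while by lack of
memory the remaining distances for the other colours are again independent and
exponential. This proves the claim for $n+1$, and shows that $(\bX(T_n))_n$ is
the given urn.

By \eqref{lln}, a.s.\ $S_{ji}(u)=O(1+u)$ for $u\ge0$. Thus \eqref{tc} shows
that $V:=1+\sum_jU_j$ satisfies $V'\le KV$ for some finite random $K$, and so
$V(T_n)\le e^{KT_n}$. If the $T_n$ were bounded, then
$n=\sum_j\Pi_j(U_j(T_n))$ would be bounded too. Hence $T_n\to\infty$.
\end{proof}

\section{A single colour}\label{S1}

Apart from \eqref{lln}, we need one probabilistic estimate.

\begin{lemma}\label{LP}
Let $S$ be a compound Poisson process with intensity $a$ and jumps distributed
as $\xi$, where $\E|\xi|\log^+|\xi|<\infty$, and let $\gl:=a\E\xi$. Then a.s.
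\begin{equation}\label{int}
  \int_1^\infty\frac{|S(u)-\gl u|}{u^2}\dd u<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\ge1$, and split $S(u)$ into the sum of the jumps of absolute value at
most $\sqrt u$ and the sum of the others. The first sum has variance
$au\E[\xi^2;\xi^2\le u]\le au^{3/2}\E|\xi|$. The second has $L^1$ norm at most
$au\E[|\xi|;\xi^2>u]$. Centring both sums, we get
\[
  \E|S(u)-\gl u|\le(a\E|\xi|)^{1/2}u^{3/4}+2au\E\bigl[|\xi|;\xi^2>u\bigr].
\]
By Fubini's theorem, the integral in \eqref{int} thus has expectation at most
$4(a\E|\xi|)^{1/2}+4a\E|\xi|\log^+|\xi|<\infty$.
\end{proof}

The next lemma, which is deterministic, supplies the induction step.

\begin{lemma}\label{LD}
Let $\gl>0$, and let $S:[0,\infty)\to\mathbb R$ be a measurable function that
satisfies $S(u)/u\to\gl$ and \eqref{int}. Let $X,g\ge0$ be step functions on
$[0,\infty)$ such that
\begin{equation}\label{ode}
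  X(t)=S\bigl(U(t)\bigr)+g(t),\qquad U(t):=\int_0^tX(s)\dd s\to\infty.
\end{equation}
If $g$ has order $\go$, then $X$ has order $J_\gl(\go)$.
\end{lemma}

\begin{proof}
Choose $t_0$ such that $U(t_0)\ge1$ and $S(u)\ge\gl u/2$ for $u\ge U(t_0)$.
For $t\ge t_0$, put $\eps(t):=S(U(t))/U(t)-\gl$. Then
\begin{equation}\label{lin}
  U'=(\gl+\eps)U+g.
\end{equation}
Since $g\ge0$, we have $U'\ge S(U)\ge\gl U/2$. The substitution $u=U(t)$
therefore gives
\[
  \int_{t_0}^\infty|\eps(t)|\dd t
  \le\frac2\gl\int_{t_0}^\infty\frac{|S(U)-\gl U|}{U^2}\,U'\dd t
  =\frac2\gl\int_{U(t_0)}^\infty\frac{|S(u)-\gl u|}{u^2}\dd u<\infty.
\]
Consequently $h(t):=\exp\bigl(-\int_{t_0}^t\eps(s)\dd s\bigr)$ has a limit in
$(0,\infty)$. Multiplying \eqref{lin} by $e^{-\gl t}h(t)$ and integrating, we
obtain
\begin{equation}\label{sol}
  e^{-\gl t}h(t)U(t)=e^{-\gl t_0}U(t_0)+\int_{t_0}^te^{-\gl s}h(s)g(s)\dd s.
\end{equation}
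Write $\go=(\mu,k)$. The integrand in \eqref{sol} is nonnegative and has order
$(\mu-\gl,k)$, so by (O2) the right-hand side has order $J_0(\mu-\gl,k)$. By
\eqref{J}, this means that $U$ has order $J_\gl(\go)$. Finally,
$S(U)\sim\gl U$ and $J_\gl(\go)\ge\go$, so $X=S(U)+g$ has order $J_\gl(\go)$
by (O1).
\end{proof}

\section{The limit theorem in continuous time}\label{STC}

The following is \cite[Theorem 4.1]{J} under our weaker moment condition.

\begin{theorem}\label{TC}
Under the assumptions of Theorem~\ref{T1}, a.s.\ every $X_i(t)$ has order
$\go_i$. That is, as $t\to\infty$,
\begin{equation}\label{tc1}
  t^{-\kk_i}e^{-\glx_it}X_i(t)\asto\cX_i\in(0,\infty).
\end{equation}
\end{theorem}

\begin{proof}
Fix an outcome for which $T_n\to\infty$, \eqref{lln} holds, and each $S_{ii}$
satisfies \eqref{int} with $\gl=\gl_i$. By Lemmas~\ref{LT} and~\ref{LP}, almost
every outcome will do. Write \eqref{tc} as
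\begin{equation}\label{gi}
  X_i=S_{ii}(U_i)+g_i,\qquad g_i:=x_i+\sum_{j\to i}S_{ji}(U_j).
\end{equation}
We use induction on $i$, and show first that
\begin{equation}\label{og}
  g_i\text{ has order }J_0(\go_i^-).
\end{equation}
If $i$ is minimal, then $g_i=x_i>0$, which has order $(0,0)$ as claimed.
Otherwise, let $j\to i$. By induction and (O2), $U_j$ has order $J_0(\go_j)$,
and $U_j\to\infty$ because $\glx_j\ge0$. Hence \eqref{lln} yields
$S_{ji}(U_j)\sim a_jr_{ji}U_j$, where $a_jr_{ji}>0$. The constant $x_i$ is
negligible, and \eqref{og} follows from (O1), since $J_0$ is increasing.

If $\gl_i=0$, then $S_{ii}\equiv0$. Thus $X_i=g_i$, which has order
$J_0(\go_i^-)=\go_i$ by \eqref{rec}.

If $\gl_i>0$, note that $X_i\ge g_i$ and $\liminf g_i>0$, so $U_i\to\infty$.
By Lemma~\ref{LD}, $X_i$ has order $J_{\gl_i}(J_0(\go_i^-))$. For $\gl>0$ we
have $J_\gl\circ J_0=J_\gl$ by \eqref{J}, so this order is $\go_i$ by
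\eqref{rec}.
\end{proof}

\section{Return to discrete time}\label{Spf}

\begin{proof}[Proof of Theorem~\ref{T1}]
We keep the outcome fixed in the preceding proof. Each $U_j$ has order
$J_0(\go_j)$ and tends to infinity. By \eqref{N} and \eqref{lln},
$N(t)\sim\sum_ja_jU_j(t)$, so $N$ has order $J_0(\go^+)$, where
$\go^+:=\max\{\go_j:a_j>0\}$. Recall that $N(T_n)=n$, $X_i(T_n)=X_{ni}$ and
$T_n\to\infty$.

\medskip\noindent\emph{Case 1: $\hgl>0$.}
Take a path with $\hkk+1$ colours of rate $\hgl$. The last of these colours,
$j$ say, has $\go_j=(\hgl,\hkk)$ and $a_j>0$. Thus
$J_0(\go^+)=\go^+=(\hgl,\hkk)$, and for some $\cN\in(0,\infty)$,
\begin{equation}\label{n1}
  n\sim\cN\,T_n^{\hkk}e^{\hgl T_n}.
\end{equation}
Taking logarithms gives $T_n\sim\hgl^{-1}\log n$. By \eqref{tc1} and
\eqref{n1},
\[
  X_{ni}\sim\cX_iT_n^{\kk_i}
  \Bigl(\frac{n}{\cN T_n^{\hkk}}\Bigr)^{\glx_i/\hgl}
  =\cX_i\Bigl(\frac n\cN\Bigr)^{\glx_i/\hgl}T_n^{\gamma_i}.
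\]
This proves \eqref{t1a}, with
$\hcX_i=\hgl^{-\gamma_i}\cN^{-\glx_i/\hgl}\cX_i$.

\medskip\noindent\emph{Case 2: $\hgl=0$.}
Now every $\glx_j=0$, and $J_0(\go^+)=(0,\hkk_0)$. Hence
$n\sim\cN T_n^{\hkk_0}$ for some $\cN\in(0,\infty)$, and
\[
  X_{ni}\sim\cX_iT_n^{\kk_i}\sim\cX_i(n/\cN)^{\kk_i/\hkk_0}.
\]
This proves \eqref{t1b}, with $\hcX_i=\cN^{-\kk_i/\hkk_0}\cX_i$.
\end{proof}

\section{Allowing subtractions}\label{S-}

The proof of Theorem~\ref{T1} is now complete. One more lemma gives also
Janson's extension \cite[Theorem 8.4]{J} to urns where a drawn ball may be
removed, and weakens the moment condition further. Let $\sQm$ be the set of
colours $i$ with $\P(\xi_{ii}<0)>0$. The conditions of that theorem replace
(A5) by the following.
\begin{enumerate}
\item[(A5$'$)] $\xi_{ji}\ge0$ a.s.\ for $j\ne i$. If $i\in\sQm$, then $x_i$ and
  all $\xi_{ji}$ are integers, and $\xi_{ii}\ge-1$ a.s.
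\item[(A7)] $\glx_i>0$ for each $i\in\sQm$.
\item[(A8)] No colour in $\sQm$ is minimal.
\end{enumerate}
The exponents are defined as before, but a rate $\gl_i$ may now be negative.

\begin{theorem}\label{T-}
Assume \textup{(A0)--(A3)}, \textup{(A5$'$)}, \textup{(A7)} and \textup{(A8)}.
Suppose that all $\E|\xi_{ij}|<\infty$, and that
$\E|\xi_{ii}|\log^+|\xi_{ii}|<\infty$ for those $i$ with $\gl_i=\glx_i$. Then
the conclusions of Theorems~\ref{T1} and~\ref{TC} hold.
\end{theorem}

The point is that \eqref{int} is not needed when the input from other colours
dominates.

\begin{lemma}\label{LD2}
Let $X,g\ge0$ be step functions satisfying \eqref{ode}, where
$S(u)/u\to\gl\in\mathbb R$. If $g$ has order $(\mu,k)$ with
$\mu>\max(\gl,0)$, then $X\sim\mu g/(\mu-\gl)$.
\end{lemma}

\begin{proof}
Choose $t_0$ with $U(t_0)>0$, and define $\eps$ as in Lemma~\ref{LD}. Then
\eqref{lin} holds, and $\eps(t)\to0$. Let
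$H(t):=\exp\bigl(-\int_{t_0}^t(\gl+\eps(s))\dd s\bigr)$, so that $(HU)'=Hg$.
Choose $c$ such that $g(t)\sim G(t):=ct^ke^{\mu t}$. Then
$\log(HG)\sim(\mu-\gl)t$, so $HG\to\infty$. Moreover,
\[
  (HG)'=(\mu-\gl-\eps+k/t)HG\sim(\mu-\gl)(HU)'.
\]
Integration yields $HG\sim(\mu-\gl)HU$, that is, $U\sim g/(\mu-\gl)$. Insert
this in $X=(\gl+\eps)U+g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-}]
All amounts stay nonnegative by (A5$'$). Every colour is the end of a path that
starts at a minimal colour, so every $\glx_i\ge0$ by (A8). Taking such a path to
a colour with positive activity, we also find a minimal colour $j$ with
$a_jx_j>0$. Its amount never decreases, so the denominator in \eqref{urn} stays
positive. Thus Lemma~\ref{LT} holds with the same proof.

We repeat the induction in Section~\ref{STC}, now requiring \eqref{int} only
for the colours with $\gl_i=\glx_i$. The proof of \eqref{og} is unchanged, and
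so is the case $\xi_{ii}=0$ a.s. In the remaining case $\glx_i>0$, by (A7) if
$i\in\sQm$, and because $\gl_i>0$ otherwise.

We check that $U_i\to\infty$. For $i\notin\sQm$ this follows from $X_i\ge g_i$
as before. For $i\in\sQm$, (A8) and \eqref{og} give $g_i\to\infty$. If $U_i$
were bounded, then $X_i=g_i+O(1)\to\infty$ by \eqref{gi}, a contradiction.

If $\gl_i=\glx_i$, Lemma~\ref{LD} applies as before. If $\gl_i<\glx_i$, then
$\go_i^-=\go_i$ by \eqref{rec}, and $g_i$ has order $\go_i$ by \eqref{og};
hence so has $X_i$, by Lemma~\ref{LD2}. This proves \eqref{tc1}, and
Section~\ref{Spf} applies without change.
\end{proof}

\end{document}
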